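\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Z}{\mathbb{Z}}

\title{Packing Signatures in Minor-Closed Classes\\ of Signed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signed graph $(G,\sigma)$ is a graph whose edges carry signs. Its packing number is the largest number of signatures switching equivalent to $\sigma$, no two of which share a negative edge. This number is at most the length $g$ of a shortest negative cycle. Guenin conjectured that equality holds, under a parity condition, when there is no $(K_5,-)$ minor. We prove that equality holds up to a constant factor in every proper minor-closed class, and that the parity condition can be weakened to the absence of positive triangles: a signed graph with no $(K_t,-)$ minor and no positive triangle has packing number at least $g/c_t$. Neither hypothesis can be dropped; for the second, this is shown by the duals of the prime critically frustrated signed graphs. Under the parity condition we obtain a homomorphism to a fixed quadrangulation of the projective plane. In particular, every graph with no odd $K_t$ minor and sufficiently large odd girth is $4$-colorable.
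\end{abstract}

\section{Introduction}
A \textit{signed graph} $(G,\sigma)$ consists of a finite graph $G$ and a \textit{signature} $\sigma:E(G)\to\{+,-\}$. We write $(G,-)$ when all edges are negative. A cycle is \textit{positive} or \textit{negative} according to the product of its signs, and a signed graph without negative cycles is \textit{balanced}. To \textit{switch} at a vertex set is to reverse the signs on the edge cut that it defines. Signatures related in this way are \textit{equivalent}. We call $(G,\sigma)$ \textit{antibalanced} if $\sigma$ is equivalent to the all-negative signature. A \textit{minor} of a signed graph is obtained by deleting vertices and edges, switching, and contracting positive edges. A graph $G$ has an \textit{odd $K_t$ minor} if $(K_t,-)$ is a minor of $(G,-)$.

Let $(G,\sigma)$ be unbalanced. The negative edges of any signature equivalent to $\sigma$ meet every negative cycle. This gives two basic inequalities:
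\[
\nu(G,\sigma)\le l(G,\sigma)\qquad\mbox{and}\qquad p(G,\sigma)\le g(G,\sigma).
\]
Here the \textit{frustration index} $l$ is the least number of negative edges in an equivalent signature, and $\nu$ is the largest number of edge-disjoint negative cycles. The \textit{negative girth} $g$ is the least length of a negative cycle. The \textit{packing number} $p$ is the largest number of equivalent signatures whose sets of negative edges are pairwise disjoint \cite{NY}. For a balanced signed graph we put $g=\infty$. A central question about frustration is what can make the two sides of these inequalities far apart.

For the first inequality, one answer is the projective plane. Escher walls have $\nu=1$ and arbitrarily large $l$ \cite{Reed}. Up to subdivision, the minimal signed graphs with $\nu=1$ and $l=k$ are the \textit{prime critically $k$-frustrated} signed graphs. For $k\ge2$ they are cubic and projective planar \cite{CS,LLZ}. Confirming a conjecture from \cite{CNSW}, Wang \cite{Wang} proved that there are finitely many for each $k$, all obtained from the $k\times k$ M\"obius grid by $\Delta Y$ and $Y\Delta$ operations and vertex splitting. The remaining conjectures of \cite{CNSW} were decided in \cite{Wang2}. The small edge cuts in these examples matter: Kawarabayashi and Kobayashi \cite{KK} showed that $l$ is bounded by a function of $\nu$ in $4$-edge-connected graphs.

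This paper is about the second inequality, which is tied to coloring. Indeed, $p(G,-)\ge2$ says that two edge cuts cover $E(G)$, that is, $G$ is $4$-colorable. The guiding problem is the following; see also \cite{NRS,NY}.

\begin{conjecture}[Guenin \cite{Guenin05}]\label{conj}
If an unbalanced signed graph is bipartite or antibalanced and has no $(K_5,-)$ minor, then $p=g$.
\end{conjecture}

The planar case is equivalent to Seymour's conjecture on edge-coloring planar multigraphs and contains the Four Color Theorem \cite{Nas,NRS}; see also the recent preprint \cite{Two}. The fractional version follows from Guenin's theorem on weakly bipartite graphs \cite{Guenin01}. For planar signed graphs, the theorem of DeVos and Seymour on $T$-joins \cite{DS} gives $p\ge\lfloor g/3\rfloor$.

Once a larger clique is excluded, a constant factor must be lost. If every edge of $(K_5,-)$ is replaced by a negative path of length $q$, then $g=3q$ and $p\le 10q/4$. Our main theorem says that no more than a constant factor is ever lost.

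\begin{theorem}\label{main}
For every $t$ there is a constant $c_t$ such that every unbalanced signed graph $(G,\sigma)$ with no $(K_t,-)$ minor and no positive triangle satisfies
\[
p(G,\sigma)\ge g(G,\sigma)/c_t .
\]
\end{theorem}

Bipartite and antibalanced signed graphs have no positive triangle, so the case $t=5$ gives Conjecture \ref{conj} up to a constant factor. We do not prove the conjecture itself: our constants come from the graph minor structure theorem and are very large. For $t\ge6$ we know of no earlier lower bound on $p$ that tends to infinity with $g$.

Neither hypothesis can be dropped (Proposition \ref{sharp}). The duals of the prime critical signed graphs are projective triangulations with $p=1$ and large $g$. Thus triangles play the role that small edge cuts play in \cite{KK}. There are also triangle-free signed graphs with $p=1$ and large $g$. Since every signed graph is a minor of some $(K_t,-)$, the triangle-free members of a minor-closed class satisfy $p=\Omega(g)$ if and only if the class omits some signed graph.

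Under the parity condition we prove more. For $m\ge2$, the \textit{signed projective cube} has the subsets of $\{1,\ldots,m-1\}$ as vertices. Two sets are joined by a positive edge if they differ in one element, and by a negative edge if they are complementary. Let $P_m$ be the subgraph induced by the intervals, including the empty one. It has $\binom m2+1$ vertices and quadrangulates the projective plane. For $m=2k$ it is the vertex--face incidence graph of the $k\times k$ M\"obius grid. For odd $m$ it is a generalized Mycielski graph, found inside the projective cube by Payan \cite{Payan}. A \textit{homomorphism} of signed graphs is a graph homomorphism that preserves signs after some switching.

\begin{theorem}\label{hom}
For every $t$ there is a constant $c'_t$ with the following property. Let $m\ge2$, and let $(G,\sigma)$ be bipartite if $m$ is even and antibalanced if $m$ is odd. If $(G,\sigma)$ has no $(K_t,-)$ minor and $g(G,\sigma)\ge c'_tm$, then $(G,\sigma)$ has a homomorphism to $P_m$.
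\end{theorem}

\begin{corollary}\label{cor}
The following hold for every $t\ge4$.
\begin{enumerate}
\item Every graph with no odd $K_t$ minor and odd girth at least $3c'_t$ is $4$-colorable.
\item Every unbalanced signed graph with no $(K_t,-)$ minor has a list of at least $2g/c_t$ equivalent signatures such that each edge is negative in at most two of them.
\end{enumerate}
\end{corollary}

So a graph of chromatic number at least five and large odd girth has a large odd clique minor, and five is best possible. The closest earlier result that we know is the weak diameter coloring theorem of Crouch and Liu \cite{CL}, which gives statement 1 with six colors.

Section 2 collects the tools that we use. Section 3 proves the theorems and gives the examples.

\section{Preliminaries}
We assume $t\ge4$ throughout. Then subdividing edges, with the signs of cycles preserved, does not create a $(K_t,-)$ minor. Loops and parallel edges are ignored in statements about unsigned graphs. Except where we speak of $4$-colorability or chromatic number, colorings need not be proper.

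We write $d$ for distance in $G$, with $d(v,\emptyset)=\infty$, and put $N_q(X)=\{v:d(v,X)\le q\}$. The \textit{diameter} of a vertex set or subgraph is always measured in the ambient graph. A set $K$ is \textit{$q$-chained} if any two of its members are joined by a sequence in $K$ whose consecutive terms are at distance at most $q$.

\begin{lemma}\label{small}
(1) If $K\subseteq N_b(X)$ is $q$-chained, then its diameter is at most $|X|(2b+q)$.

(2) A negative cycle of diameter $b$ forces $g(G,\sigma)\le2b+1$.
\end{lemma}
\begin{proof}
(1) Assign to each vertex of $K$ a nearest vertex of $X$. The assigned vertices form a $(2b+q)$-chained set, whose diameter is at most $(|X|-1)(2b+q)$.

(2) Take a breadth-first search tree rooted on the cycle and switch to make the tree positive. Some edge of the cycle is negative, and its fundamental cycle has length at most $2b+1$.
\end{proof}

We use two coloring theorems. The first determines the Assouad--Nagata dimension of minor-closed classes.

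\begin{theorem}[Liu \cite{Liu}, Distel \cite{Distel}]\label{AN}
For every $h$ there is $b$ such that, for every $q>0$, every graph with positive edge lengths and no $K_h$ minor has a $3$-coloring in which each monochromatic $q$-chained set has diameter at most $bq$. The same holds with two colors for graphs of treewidth at most $h$.
\end{theorem}

\begin{theorem}[Dvo\v r\'ak--Norin \cite{DN}]\label{DN}
For every $h$ there is $b$ such that every triangle-free graph of Euler genus at most $h$ has a $2$-coloring in which each monochromatic connected subgraph has diameter at most $b$.
\end{theorem}

A \textit{$K_h$-model} is a family of $h$ disjoint, connected, pairwise adjacent vertex sets, called \textit{branch sets}. It is \textit{rooted} at a set $Z$ of size $h$ if each branch set contains one vertex of $Z$.

\begin{theorem}[Geelen, Gerards, Reed, Seymour and Vetta \cite{GGRSV}]\label{block}
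Let $h$ be sufficiently large in terms of $t$. Suppose that $(G,\sigma)$ has no $(K_t,-)$ minor and $G$ has a $K_h$-model. Then there are a set $X$ of fewer than $8t$ vertices and a balanced block of $G-X$ that meets every branch set disjoint from $X$.
\end{theorem}

The theorem is stated in \cite{GGRSV} for $(G,-)$. To obtain the form above, subdivide every positive edge once, apply the theorem to the resulting graph, and replace each subdivision vertex in $X$ by an end of its edge.

A \textit{separation} of $H$ is a pair $(A,B)$ with $A\cup B=V(H)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \textit{order} is $|A\cap B|$. Let $H^Z$ be obtained from $H$ by making $Z$ a clique, and fix a model $M_1,\ldots,M_h$ in $H^Z$. Call $(A,B)$ \textit{relevant} if $Z\subseteq A$ and some $M_i$ is disjoint from $A$. The next lemma goes back to Robertson and Seymour \cite{RS}; we include the standard proof.

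\begin{lemma}\label{rooted}
Let $h\ge2|Z|$, and let $(A,B)$ be a relevant separation of minimum order. Then $H[B]$ has a clique model rooted at $A\cap B$.
\end{lemma}
\begin{proof}
Use induction on $|V(H)|$. The sets $M_i\cap B$ form a model in $H[B]^{A\cap B}$. A relevant separation $(A',B')$ for this model and the set $A\cap B$ gives the relevant separation $(A\cup A',B')$ of $H$, of the same order. So induction applies if $B\ne V(H)$. Assume that $B=V(H)$. Then $A=Z$, and the minimum order is $n=|Z|$.

Suppose that some relevant separation $(A',B')$ has order $n$ and $B'\ne V(H)$. As above, $H[B']$ has a model rooted at $A'\cap B'$. Menger's theorem gives $n$ disjoint paths in $H[A']$ from $Z$ to $A'\cap B'$, and we are done. So assume that $(Z,V(H))$ is the only relevant separation of order $n$.

Let $e$ be an edge with an end outside $Z$ that does not join two different branch sets. Contracting $e$ creates no relevant separation of order less than $n$, since this would come from one of order $n$ with both ends of $e$ in its separator. Thus induction applies to $H/e$.

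If there is no such edge, then the branch sets disjoint from $Z$ are single vertices. They form a clique $Q$ of size at least $n$, which contains every neighbor of $Z$ outside $Z$. If some $Z_0\subseteq Z$ had fewer than $|Z_0|$ neighbors in $Q$, then $(Z\cup N_1(Z_0),V(H)\setminus Z_0)$ would be relevant and of order less than $n$. By Hall's theorem $Z$ can be matched into $Q$, and the matching is the required model.
\end{proof}

Recall that a \textit{tree-decomposition} of a graph assigns a \textit{bag} of vertices to each node of a tree. Every edge lies in a bag, and the bags containing any one vertex form a nonempty subtree. Our trees are rooted, with the root at the top. The \textit{torso} of a bag is the subgraph that it induces, with its intersection with each neighboring bag made a clique.

A graph is \textit{$\alpha$-nearly embedded} if it is a union $G_0\cup G_1\cup\dots\cup G_n$, with $n\le\alpha$, of the following kind. The graph $G_0$ is embedded in a surface of Euler genus at most $\alpha$ and avoids $n$ disjoint open disks. The \textit{vortices} $G_1,\ldots,G_n$ are disjoint. Each $G_i$ meets $G_0$ in vertices $w_1,w_2,\ldots$ lying in this order on the boundary of the $i$th disk. It has a path-decomposition of width at most $\alpha$ with one bag for each $w_j$, in the same order, and that bag contains $w_j$. We use the following form of the Robertson--Seymour structure theorem.

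\begin{theorem}[{\cite[Theorem 4]{DKMW}}]\label{structure}
For every $h$ there is $\alpha$ such that every graph with no $K_h$ minor has a rooted tree-decomposition $(W_j)$ and sets $A_j\subseteq W_j$ of size at most $\alpha$ with the following properties. The torso of $W_j$ minus $A_j$ is $\alpha$-nearly embedded. For each child $j'$ of $j$ we have $W_j\cap W_{j'}\subseteq A_{j'}$, and $(W_j\cap W_{j'})\setminus A_j$ has at most three vertices or lies in a vortex at $j$.
\end{theorem}

\begin{lemma}\label{vortex}
In an $\alpha$-nearly embedded graph, the vertices within distance $q$ of the vortices induce a subgraph of treewidth $O(q+1)$, where the constant depends only on $\alpha$.
\end{lemma}
\begin{proof}
This is a standard argument. Add to $G_0$ the path $w_1w_2\cdots$ for each vortex, and one new vertex adjacent to all vertices of these paths. The result has Euler genus at most $3\alpha$. By \cite{Epp}, its ball of radius $q+1$ around the new vertex has a tree-decomposition of width $O(q+1)$. In every bag, replace each $w_j$ by its bag in the vortex.
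\end{proof}

\section{A linear bound for $p(G,\sigma)$}
We first cover the vertices by three sets whose large neighborhoods are balanced. Such a cover gives a slowly varying map to the projective plane, which the parity condition allows us to round to a homomorphism. We then show that a triangle-free signed graph can be contracted to a bipartite one at the cost of a constant factor in $g$.

Components can be treated separately, so we assume that $G$ is connected. Constants hidden in $O(\cdot)$ depend only on the number $a$ introduced below, which in turn depends only on $t$.

\subsection{Tree-decompositions and colorings}
Let $(B_s)$ be a rooted tree-decomposition of $G$. Let $S_s$ be the intersection of $B_s$ with its parent bag, with $S_s=\emptyset$ at the root. The \textit{home} of a vertex is the highest node whose bag contains it. Let $I_s$ be the set of vertices whose home is $s$ or lies below $s$. We will often use that
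\begin{equation}\label{sep}
\mbox{every path from $I_s$ to a vertex outside $I_s$ meets $S_s$.}
\end{equation}

\begin{definition}
An \emph{$a$-layout} is a rooted tree-decomposition with sets $X_s$ such that $S_s\subseteq X_s\subseteq B_s$ and $|X_s|\le a$. Put $U_s=B_s\setminus X_s$, and $Q_c=S_c\cap U_s$ for each child $c$ of $s$. Let $H_s$ be $G[U_s]$ with every such $Q_c$ made a clique. The node $s$ has type
\begin{itemize}
\item[(B)] if $G[U_s]$ is balanced and $|Q_c|\le1$ for every child $c$;
\item[(M)] if $H_s$ has no $K_a$ minor;
\item[(S)] if there is a set $Y_s\subseteq U_s$ such that
\begin{itemize}
\item[(S1)] $H_s-Y_s$ has Euler genus at most $a$,
\item[(S2)] for every $q$, the vertices within distance $q$ of $Y_s$ in $H_s$ induce a subgraph of $H_s$ of treewidth at most $a(q+1)$, and
\item[(S3)] every child $c$ has $|Q_c|\le3$ or $Q_c\subseteq Y_s$.
\end{itemize}
\end{itemize}
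\end{definition}

The vertices of $U_s$ have home $s$, and $I_s\setminus X_s$ is the disjoint union of $U_s$ and the sets $I_c$ for the children $c$ of $s$.

The next lemma is essentially the decomposition theorem of Demaine, Hajiaghayi and Kawarabayashi \cite{DHK}. We derive the exact signed form that we need, cutting off cliques in the manner of Grohe and Marx \cite{GM}.

\begin{lemma}\label{layout}
For every $t$ there is $a$ such that every signed graph with no $(K_t,-)$ minor has an $a$-layout whose nodes have type (B) or (M), and an $a$-layout whose nodes have type (B) or (S).
\end{lemma}
\begin{proof}
Fix $h>16t$ for which Theorem \ref{block} holds. We show by induction on $|V(G)|$ that, for any set $S$ of fewer than $h$ vertices, there is a $2h$-layout of the first kind with $S\subseteq X_s$ at the root $s$. Connectivity is not assumed here. If $|V(G)|\le h$, one bag suffices. Otherwise enlarge $S$ to size $h$.

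It is enough to find a root bag $B_s\supseteq X_s\supseteq S$ of type (B) or (M) such that the neighborhood $N(K)$ of every component $K$ of $G-B_s$ has size less than $h$. Indeed, we then apply induction to each $G[K\cup N(K)]$ with the set $N(K)$, and attach the resulting layout at a child $c$, with $S_c=N(K)$.

For $B\supseteq S$, let $G\langle B\rangle$ be $G[B]$ with $N(K)$ made a clique for each component $K$ of $G-B$. Choose $B$ minimal such that all these sets $N(K)$ have size less than $h$, and $H=G\langle B\rangle$ is a minor of $G$ with each vertex of $B$ in its own branch set. The set $V(G)$ is a candidate. If $H$ has no $K_{2h}$ minor, then $B_s=B$ and $X_s=S$ give type (M).

Otherwise fix a $K_{2h}$-model in $H$, and let $(A,A')$ be a relevant separation for $S$ of minimum order. Suppose its order is less than $h$. By Lemma \ref{rooted}, $H[A']$ has a clique model rooted at $A\cap A'$. Every component of $G-A$ is a component of $G-B$ or has all its neighbors in $A\cap A'$. Hence $A$ is a smaller candidate than $B$, a contradiction. Thus $(S,V(H))$ has minimum order. By Lemma \ref{rooted}, $H$ and therefore $G$ have a $K_h$-model rooted at $S$.

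Apply Theorem \ref{block} to this model, obtaining a set $X$ and a block $U$. Put $X_s=S\cup X$ and $B_s=X_s\cup V(U)$. A component $K'$ of $G-X-V(U)$ has at most one neighbor in $U$, so $|N(K')|\le8t$. Every branch set meets $X\cup V(U)$, so every branch set that meets $K'$ also meets $N(K')$. Hence $|S\cap K'|\le8t$. Each component of $G-B_s$ lies in such a $K'$. It therefore has at most $16t$ neighbors, of which at most one is in $U_s$. This gives type (B).

For the second layout we refine each node $s$ of type (M). Let $\alpha$ be given by Theorem \ref{structure} for $K_{2h+1}$. For every child $c$, add to $H_s$ a set of $3\alpha+3$ \textit{twins}, each with neighborhood $Q_c$. The new graph has no $K_{2h+1}$ minor. Take $W_j$ and $A_j$ from Theorem \ref{structure}, and let $H'_j$ be the nearly embedded graph at $j$. Replace $s$ by the nodes $j$, with
\[
B_j=(W_j\cap U_s)\cup X_s,\qquad X_j=(A_j\cap U_s)\cup X_s .
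\]
Attach each old child $c$ to the highest $j$ with $Q_c\subseteq W_j$. The sets $S_s$ and $S_c$ are unchanged, so other nodes keep their types.

The graph $H_j$ is a subgraph of $H'_j$. Let $Y_j$ consist of the vertices of $U_j$ within distance one of a vortex in $H'_j$. For large enough $a$, (S1) is clear, (S2) follows from Lemma \ref{vortex}, and (S3) holds for the new children.

Let $c$ be an old child attached to $j$ such that $Q=Q_c\setminus A_j$ has at least four vertices. Each of its twins lies in a bag together with $Q_c$. If one of these bags is below $j$, then $Q_c\subseteq W_j\cap W_{j'}$ for a child $j'$, so $Q$ lies in a vortex. Otherwise at least $2\alpha+3$ of the twins belong to $H'_j$. Since $K_{3,2\alpha+3}$ has Euler genus greater than $\alpha$, one of these twins or some vertex of $Q$ lies in a vortex. In both cases $Q\subseteq Y_j$, which proves (S3).
\end{proof}

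A bag of type (B) may contain any balanced graph, so we cannot ask all monochromatic sets to be small. The next proposition confines each large one to the vicinity of a single bag, far from its set $X_s$. The induction in its proof follows the scheme of Bonamy et al.\ \cite{asdim}, which is also used in \cite{Distel,Liu}.

\begin{proposition}\label{glue}
For every $a\ge1$ there are positive integers $\beta$ and $\mu$ with the following property. Given an $a$-layout of $G$ and an integer $r\ge1$, put
\[
Z_s=\{v: d(v,U_s)\le\mu r,\ d(v,X_s)>2\mu r\}.
\]
For $n\in\{2,3\}$ there is a partition $V(G)=V_1\cup\dots\cup V_n$ such that every connected subgraph of any $G[N_r(V_i)]$ has diameter at most $\beta r$ or lies in some $Z_s$. When $n=3$, this node $s$ can be required not to have type (M).
\end{proposition}
\begin{proof}
Put $r_a=3r$ and $r_{k-1}=7ar_k$ for $1\le k\le a$. Put $R_{-1}=0$ and $R_k=r_0+\dots+r_k$, so that $R_k\le2r_0$. Let $\mu=3r_0/r$. If $n=3$ and $s$ has type (M), let $F_s=\emptyset$. Otherwise let
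\[
F_s=\{u\in U_s:d(u,X_s)>10r_0\}.
\]

\begin{claim}\label{induction}
Let $0\le k\le a$, let $T$ be a subtree with top node $s_0$, and let $W$ be a set of vertices with homes in $T$. Suppose $|S_s\cap N_{R_k}(W)|\le k$ for every $s\in T-s_0$. Then $W$ has an $n$-coloring in which every monochromatic $r_k$-chained set has diameter $O(r)$ or lies in $N_{R_{k-1}}(F_s)$ for some $s\in T$.
\end{claim}

The proposition follows from the case $k=a$, $W=V(G)$. Indeed, a connected subgraph of $G[N_r(V_i)]$ lies within distance $r$ of a $3r$-chained subset of $V_i$, and $N_{3r_0}(F_s)\subseteq Z_s$.

We prove the claim by induction on $k$. Let $k=0$. By \eqref{sep}, vertices of $W$ with different homes are more than $r_0$ apart, so the bags can be colored independently. Suppose $n=3$ and $s$ has type (M). Add $X_s$ to $H_s$, join its vertices to all others, and give each edge $uv$ length $d(u,v)$. This graph has no $K_{2a}$ minor and its metric is the restriction of $d$ to $B_s$, so Theorem \ref{AN} applies. For any other node, give $F_s$ color 2 and the rest of $B_s$ color 1, and use Lemma \ref{small}(1).

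Now let $k\ge1$, and put $S'_s=S_s\cap N_{R_k}(W)$. Working downwards, we partition $T$ into subtrees called \textit{clusters}, each named after its top node. The node $s_0$ starts a cluster. A node $s$ whose parent is in the cluster $\ell$ joins that cluster if $d(S'_s,S_\ell)\le3r_k$, and starts a new one otherwise. The clusters form a rooted tree.

Let $W_\ell$ be the set of vertices of $N_{r_k}(W)$ with home in the cluster $\ell$. For $v\in W_\ell$ put $\delta(v)=d(v,S_\ell)$, and let
\[
W'_\ell=\{v\in W_\ell:\delta(v)>3r_k+R_{k-1}\}.
\]
For $s\ne\ell$ in this cluster, $S_s\cap N_{R_{k-1}}(W'_\ell)$ is a subset of $S'_s$. It is a proper subset, because it omits the vertices within distance $3r_k$ of $S_\ell$. We can therefore color $W'_\ell$ by induction. A remaining vertex $v\in W_\ell$ gets color 2 if $\delta(v)>2r_k$, and color 1 if $r_k<\delta(v)\le2r_k$.

It remains to color the vertices $v\in W\cap W_\ell$ with $\delta(v)\le r_k$. If $\ell=s_0$, use color 1. Otherwise let $\pi(v)$ be a nearest vertex of $S_\ell$, and let $\ell'$ be the parent cluster. Since $\pi(v)\in S'_\ell$, we have $d(\pi(v),S_{\ell'})>3r_k$. Hence $\pi(v)$ belongs to $W_{\ell'}$ and is already colored. Give $v$ the color of $\pi(v)$.

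Divide $W\cap W_\ell$ into the \textit{rim}, where $\delta\le2r_k$, and the \textit{body}, where $\delta>2r_k$. Let $u,v\in W$ with $d(u,v)\le r_k$. If they lie in the rim and the body of one cluster, they have colors 1 and 2. Suppose they lie in different clusters. A shortest $uv$-path meets $S'_\ell$ for every cluster $\ell$ such that $I_\ell$ contains exactly one of $u$ and $v$. This cannot happen for both a cluster and its parent. Hence one of the following holds:
\begin{itemize}
\item the two clusters are siblings, and $\delta(u),\delta(v)\le r_k$;
\item one cluster is a child of the other, the vertex in the child has $\delta\le r_k$, and the vertex in the parent is in its body.
\end{itemize}

Let $K\subseteq W$ be monochromatic and $r_k$-chained. An $r_k$-chained subset of one rim has diameter at most $5ar_k$, so assume that $K$ is not contained in one rim. Then $K$ lies in the body of some cluster $\ell$ together with the rims of its children. Extend $\pi$ by the identity on this body, and let $K'\subseteq W_\ell$ be the image under $\pi$ of those vertices of $K$ at which it is defined. Any other vertex of $K$ is within distance $r_k$ only of vertices of $K$ in its own rim. Since $(5a+2)r_k\le r_{k-1}$, the set $K'$ is monochromatic and $r_{k-1}$-chained, and $K\subseteq N_{r_{k-1}}(K')$.

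If $K'\subseteq W'_\ell$, the induction hypothesis gives the conclusion for $K$. Otherwise each maximal $r_{k-1}$-chained subset of $K'\cap W'_\ell$ has a vertex within distance $r_{k-1}+3r_k+R_{k-1}\le4r_0$ of $S_\ell$. By \eqref{sep}, $d(F_s,S_\ell)>10r_0$ for every $s$ in the cluster. So this subset does not lie in $N_{2r_0}(F_s)$, and it has diameter $O(r)$. Thus all of $K$ is within distance $O(r)$ of $S_\ell$, and Lemma \ref{small}(1) completes the proof.
\end{proof}

Note that $Z_s\subseteq I_s\setminus X_s$, since a shortest path from a vertex of $Z_s$ to $U_s$ avoids $X_s$.

\subsection{Homomorphisms to $P_m$}
When $G$ itself has no $K_t$ minor, the next proposition is immediate from Theorem \ref{AN}. We need it when only $(K_t,-)$ is excluded.

\begin{proposition}\label{three}
For every $t$ there is $c'_t$ such that the following holds for all integers $r\ge1$. If $(G,\sigma)$ has no $(K_t,-)$ minor and $g(G,\sigma)\ge c'_tr$, then $V(G)$ has a partition into $V_1,V_2,V_3$ such that each $G[N_r(V_i)]$ is balanced.
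\end{proposition}
\begin{proof}
Apply Proposition \ref{glue} with $n=3$ to the first layout of Lemma \ref{layout}. Suppose that $C$ is a negative cycle in $G[N_r(V_i)]$. Then $C$ has diameter at most $\beta r$, or it lies in $Z_s$ for a node $s$ of type (B).

In the second case $C$ is not contained in the balanced graph $G[U_s]$, so it meets $I_c$ for some child $c$. Since $C$ avoids $X_s$ and $|Q_c|\le1$, it lies in $I_c\cup Q_c$. A shortest path from a vertex of $C$ to $U_s$ avoids $X_s$, so it ends at the vertex of $Q_c$. Hence $C$ has diameter at most $2\mu r$. In both cases Lemma \ref{small}(2) gives a contradiction when $c'_t$ is large enough.
\end{proof}

Passing from three such sets to an antipodal map into the sphere is a familiar step in topological graph coloring; see \cite{Mat}. We then use parity to round the two coordinates of the sphere separately.

\begin{proof}[\textbf{Proof of Theorem \ref{hom}}]
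Let $\widetilde G$ be the double cover of $(G,\sigma)$. Its vertices are the pairs $(v,\epsilon)$ with $\epsilon=\pm1$, and an edge $uv$ of $G$ joins $(u,\epsilon)$ to $(v,\epsilon\sigma(uv))$. For $x=(v,\epsilon)$ write $\bar x=(v,-\epsilon)$. There is a proper coloring $b:V(\widetilde G)\to\Z_2$ with $b(\bar x)=b(x)+m$. For even $m$ it comes from the bipartition of $G$. For odd $m$ we switch to $(G,-)$ and color by $\epsilon$.

Take $V_1,V_2,V_3$ from Proposition \ref{three} with $r=m$. Choose $\zeta_i:V(G)\to\{\pm1\}$ with $\sigma(uv)=\zeta_i(u)\zeta_i(v)$ on the edges of $G[N_m(V_i)]$, and put
\[
f_i(v,\epsilon)=\epsilon\,\zeta_i(v)\max\{0,\,1-d(v,V_i)/m\}.
\]
Then $f_i(\bar x)=-f_i(x)$ and $\max_i|f_i(x)|=1$. Moreover $|f_i(x)-f_i(y)|\le1/m$ for every edge $xy$ of $\widetilde G$.

Choose integers $h(x)\in[0,m]$ with
\[
h(x)\equiv b(x)\pmod 2,\qquad \bigl|h(x)-\tfrac m2(1+f_3(x))\bigr|\le1,\qquad h(\bar x)=m-h(x).
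\]
It suffices to make the choice at one vertex of each pair $\{x,\bar x\}$. Along an edge, $h$ changes by an odd integer of absolute value at most $5/2$, hence by $\pm1$.

Let $W=\{x:|f_3(x)|<1\}$. For $x\in W$ the point $(f_1(x),f_2(x))$ has norm at least one. Let $\varphi(x)\in\mathbb R/2m\Z$ be its polar angle multiplied by $m/\pi$, so that $\varphi(\bar x)=\varphi(x)+m$. Along an edge inside $W$ the point moves by at most $\sqrt2/m$. Its angle therefore changes by at most $\frac\pi2\cdot\frac{\sqrt2}m$, and $\varphi$ changes by less than one. Choose $\theta(x)\in\Z_{2m}$ for all $x$ so that $\theta(x)\equiv b(x)\pmod2$ and $\theta(\bar x)=\theta(x)+m$, with $\theta(x)$ within distance one of $\varphi(x)$ when $x\in W$. By parity again, $\theta$ changes by $\pm1$ along every edge inside $W$.

Let $A(x)$ be the following cyclic interval of size $h(x)$ in $\Z_m$:
\[
A(x)=\Bigl\{j \bmod m:\ j\in\Z,\ \tfrac{\theta(x)-h(x)}2<j\le\tfrac{\theta(x)+h(x)}2\Bigr\}.
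\]
Then $A(\bar x)=\Z_m\setminus A(x)$. We claim that $A(x)$ and $A(y)$ differ in exactly one element for every edge $xy$. This is clear if $h(x)$ or $h(y)$ is $0$ or $m$. Otherwise $x,y\in W$. Indeed, if $f_3(x)=-1$, then $h(x)\le1$ and $h(y)\le3/2$, so one of them is zero; the other cases are symmetric. Thus both $h$ and $\theta$ change by $\pm1$. Exactly one end of the interval moves, and it moves by one step.

Switch so that $0\notin A(v,1)$ for every $v$; switching at $v$ merely exchanges the names of its two lifts. Now $A(v,1)$ is a vertex of $P_m$. For a positive edge $uv$, the sets $A(u,1)$ and $A(v,1)$ differ in one element. For a negative edge, $A(u,1)$ and $\Z_m\setminus A(v,1)$ differ in one element, which must be $0$. So $A(u,1)$ and $A(v,1)$ are complementary in $\{1,\ldots,m-1\}$. Hence $v\mapsto A(v,1)$ is a homomorphism to $P_m$.
\end{proof}

Switching $P_m$ at the sets containing $i$ leaves negative exactly the formerly positive edges whose ends differ in $i$. Together with the original signature, this gives $m$ signatures with disjoint sets of negative edges. They pull back along a homomorphism, so $p(G,\sigma)\ge m$ for every unbalanced signed graph satisfying the hypotheses of Theorem \ref{hom}.

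\subsection{From triangle-free to bipartite}
\begin{proposition}\label{cut}
For every $t$ there is $c''_t$ such that the following holds for all integers $m\ge1$. If $(G,\sigma)$ is triangle-free, has no $(K_t,-)$ minor, and satisfies $g(G,\sigma)\ge c''_tm$, then some edge cut contains at least $m$ edges of every negative cycle.
\end{proposition}
\begin{proof}
Take the second layout of Lemma \ref{layout} and put $r=m+1$. The cut will consist of the bichromatic edges of a coloring $\chi:V(G)\to\Z_2$.

We first color $U_s$ for each node $s$ of type (S). Let $J_s$ be $G[U_s]$ together with the edges $uv$ of $H_s$ for which $u,v\in Y_s$ and $d(u,v)\le3a$.

\begin{claim}\label{bag}
There is $\chi_s:U_s\to\Z_2$ such that the ends of every monochromatic path in $J_s$ are at distance $O(1)$ in $G$.
\end{claim}
\begin{proof}
The graph $J_s-Y_s$ is a subgraph of $G$, so it is triangle-free. By (S1) we can color it using Theorem \ref{DN}, with some diameter bound $b$. Put $q=b+2$, and let $J'$ be the subgraph of $J_s$ induced by the vertices within distance $q$ of $Y_s$ in $J_s$. By (S2) and Theorem \ref{AN}, $J'$ has a $2$-coloring whose monochromatic $q$-chained sets have bounded diameter in $J'$. Use this coloring on $Y_s$.

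On a monochromatic path of $J_s$, successive vertices of $Y_s$ are at distance at most $q$ in $J_s$, and hence in $J'$. The ends of the path are therefore at bounded distance in $J_s$. Distances in $G$ are at most $3a$ times distances in $J_s$.
\end{proof}

Take $V_1,V_2$ from Proposition \ref{glue} with $n=2$, and put $L=\beta+\mu+3$. For each node $s$ of type (S) let
\[
D_s=\{v:d(v,U_s)\le r,\ d(v,X_s)>Lr\}\subseteq I_s\setminus X_s,
\]
and let $D_s=\emptyset$ for the other nodes. These sets are disjoint. Indeed, $I_s$ and $I_{s'}$ are disjoint for incomparable nodes, and if $s'$ is below $s$, then $d(D_{s'},U_s)>Lr$ by \eqref{sep}. For each child $c$ of a node $s$ of type (S), let $\kappa_c$ be a color that $\chi_s$ takes on at least half of $Q_c$. Define, modulo 2,
\[
\chi(v)=\begin{cases}
\chi_s(v)&\mbox{if }v\in D_s\cap U_s,\\
\kappa_c+d(v,Q_c)&\mbox{if $v\in D_s\cap I_c$ for a child $c$ of $s$},\\
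\min\{r,d(v,V_1)\}&\mbox{if $v$ lies in no $D_s$}.
\end{cases}
\]
In the second case $d(v,Q_c)=d(v,U_s)\le r$.

Suppose that a negative cycle $C$ has at most $m-1=r-2$ bichromatic edges. We show that $C$ has diameter $O(r)$. By Lemma \ref{small}(2), this is a contradiction when $c''_t$ is large enough.

\begin{claim}\label{near}
If $C$ meets $X_s$, then every vertex of $C$ in $I_s$ is within distance $Lr$ of $X_s$.
\end{claim}
\begin{proof}
Take a lowest node $s$ for which this fails. Then $C$ avoids $D_{s'}$ for every $s'$ strictly below $s$. Otherwise it would meet $X_{s'}$ by \eqref{sep}, and the claim would fail for $s'$.

Follow $C$ towards $X_s$ from a vertex of $I_s$ that is more than $Lr$ away. We find a subpath $P$ inside $I_s$ whose ends $u,v$ satisfy $d(u,X_s)=r+1$ and $d(v,X_s)=Lr$, and on which the distance to $X_s$ stays between these values. So $P$ avoids $D_s$. If $s'$ is neither $s$ nor below $s$, then $U_{s'}$ is disjoint from $I_s$. Hence $d(P,U_{s'})>r$, and $P$ avoids $D_{s'}$ as well.

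Thus $P$ is colored by the third rule. If it meets $V_1$, it lies in $N_r(V_1)$, because it has fewer than $r$ bichromatic edges. Otherwise it lies in $V_2$. As $d(u,v)>\beta r$, Proposition \ref{glue} places $P$ in some $Z_{s'}\subseteq I_{s'}$. If $s'$ is $s$ or is below $s$, then $d(u,X_{s'})\le r+1\le2\mu r$. If not, then $d(v,U_{s'})\ge Lr>\mu r$. Both contradict the definition of $Z_{s'}$.
\end{proof}

Let $s$ be the highest node whose bag meets $C$, so that $C$ lies in $I_s$. If $C$ meets $X_s$, we are done by Claim \ref{near} and Lemma \ref{small}(1). Otherwise the vertices of $C$ in $U_s$ divide it into \textit{pieces}. A piece is an edge of $G[U_s]$, or an \textit{excursion} with ends in $Q_c$ and nonempty interior in $I_c$ for some child $c$. By Claim \ref{near} applied to $c$, every piece has diameter at most $3aLr$. We may therefore assume that there are at least two pieces, so that each has distinct ends. If $s$ had type (B), there would then be no excursions and $C$ would be positive. So $s$ has type (S).

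Call a vertex of $C$ in $U_s$ \textit{far} if its distance from $X_s$ exceeds $(3a+1)Lr$. Let $P$ be a subpath of $C$ with ends in $U_s$, all of whose vertices in $U_s$ are far. We show that the ends of $P$ are at distance $O(r)$. Every vertex of $P$ is more than $Lr$ away from $X_s$. So the vertices of $P$ within distance $r$ of $U_s$ are colored by the first two rules.

Consider an excursion of $P$ into $I_c$ with $j\le r-2$ bichromatic edges. Its first interior vertex is at distance one from $Q_c$. While this distance is at most $r$, every change in it between interior vertices costs a bichromatic edge. Hence the excursion lies in $N_{j+1}(Q_c)$, and by Lemma \ref{small}(1) its ends are at distance at most $a(2j+3)$.

If $j=0$, both ends have the color $\kappa_c+1$ of the first interior vertex. By the choice of $\kappa_c$, this forces $|Q_c|\ge4$. Then $Q_c\subseteq Y_s$ by (S3), and the two ends are adjacent in $J_s$. A run of consecutive monochromatic pieces of $P$ therefore gives a monochromatic path in $J_s$, whose ends are at distance $O(1)$ by Claim \ref{bag}. There are fewer than $r$ maximal runs. The other pieces contribute at most $5ar$ in total. So the ends of $P$ are at distance $O(r)$.

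If all vertices of $C$ in $U_s$ are far, it follows that $C$ has diameter $O(r)$. Otherwise every far vertex is joined by such a path $P$ to a far vertex that shares a piece with a vertex of $U_s$ that is not far. Then all of $C$ is within distance $O(r)$ of $X_s$, and Lemma \ref{small}(1) applies again.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Since $p\ge1$, we may assume that $g=g(G,\sigma)$ is large in terms of $t$. In particular $G$ is triangle-free. Apply Proposition \ref{cut} with $m=\lfloor g/c''_t\rfloor$. The edges outside the cut form a balanced subgraph. Switch to make them positive and contract them, deleting those that become loops.

The result $(G',\sigma')$ is an unbalanced bipartite minor of $(G,\sigma)$. Each of its negative cycles extends to a negative cycle of $G$ with the same edges in the cut. Hence $g(G',\sigma')\ge m$. By Theorem \ref{hom} and the remark after its proof,
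\[
p(G',\sigma')\ge2\lfloor m/(2c'_t)\rfloor .
\]
Every switching of $G'$ lifts to a switching of $G$ with the same negative edges. Thus $p(G,\sigma)\ge p(G',\sigma')\ge g/c_t$ for a suitable $c_t$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The underlying graph of $P_3$ is $K_4$, so statement 1 is Theorem \ref{hom} for $(G,-)$ and $m=3$. For statement 2, subdivide every edge once. This gives a bipartite signed graph of negative girth $2g$ with no $(K_t,-)$ minor. Apply Theorem \ref{main} and restrict the switchings to $V(G)$. An edge of $G$ is negative in a resulting signature only when one of its two halves is.
\end{proof}

We finish with the examples announced in the introduction.

\begin{proposition}\label{sharp}
(1) There are projective planar signed graphs with $p=1$ and arbitrarily large $g$.

(2) There are triangle-free signed graphs with $p=1$ and arbitrarily large $g$. Moreover, any valid constants $c_t$ and $c'_t$ are $\Omega(t^{2/3})$.

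(3) For $t\ge7$, four colors cannot be replaced by three in Corollary \ref{cor}.
\end{proposition}
\begin{proof}
(1) Take a triangulation of the projective plane with no short noncontractible cycle, such as the dual of a prime critically $k$-frustrated signed graph for large $k$ \cite{Wang}. Sign it so that the negative cycles are the noncontractible ones. In any equivalent signature, each face has zero or two negative edges, so their dual edges form disjoint cycles. A negative cycle crosses these cycles an odd number of times, so one of them is noncontractible. Two noncontractible cycles in the projective plane meet, and in a cubic graph they then share an edge. Hence any two equivalent signatures share a negative edge.

(2) Apply the generalized Mycielski construction with $k$ levels twice, starting from a cycle of length $2k+1$, where $k\ge2$. The resulting graph $G$ has odd girth $2k+1$ and $O(k^3)$ edges. It has chromatic number five by a theorem of Stiebitz; see \cite[Section 5.9]{Mat}. Thus $p(G,-)=1$. Counting edges shows that $G$ has no $K_t$ minor once $t$ exceeds a constant times $k^{3/2}$.

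(3) Nonbipartite quadrangulations of the projective plane have no $K_7$ minor and can have arbitrarily large odd girth. By a theorem of Youngs \cite{Youngs}, they are $4$-chromatic.
\end{proof}

\begin{thebibliography}{99}
\bibitem{asdim} M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot and A. Scott, Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces, \textit{J. Eur. Math. Soc.} 26 (2024).
\bibitem{CNSW} C. Cappello, R. Naserasr, E. Steffen and Zhouningxin Wang, Critically 3-frustrated signed graphs, arXiv:2304.10243.
\bibitem{CS} C. Cappello and E. Steffen, Frustration-critical signed graphs, arXiv:2112.02664.
\bibitem{CL} J. Crouch and C.-H. Liu, Weak diameter choosability of graphs with an excluded minor, arXiv:2310.17795.
\bibitem{DHK} E. D. Demaine, M. Hajiaghayi and K. Kawarabayashi, Decomposition, approximation, and coloring of odd-minor-free graphs, \textit{Proc. SODA 2010}, 329--344.
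\bibitem{DS} M. DeVos and P. Seymour, Packing $T$-joins, \textit{J. Graph Theory} 43 (2003).
\bibitem{DKMW} R. Diestel, K. Kawarabayashi, T. M\"uller and P. Wollan, On the excluded minor structure theorem for graphs of large treewidth, \textit{J. Combin. Theory Ser. B} 102 (2012); arXiv:0910.0946.
\bibitem{Distel} M. Distel, Proper minor-closed classes of graphs have Assouad--Nagata dimension 2, preprint, 2023.
\bibitem{DN} Z. Dvo\v r\'ak and S. Norin, Weak diameter coloring of graphs on surfaces, arXiv:2111.07147.
\bibitem{Epp} D. Eppstein, Diameter and treewidth in minor-closed graph families, \textit{Algorithmica} 27 (2000).
\bibitem{GGRSV} J. Geelen, B. Gerards, B. Reed, P. Seymour and A. Vetta, On the odd-minor variant of Hadwiger's conjecture, \textit{J. Combin. Theory Ser. B} 99 (2009), 20--29.
\bibitem{GM} M. Grohe and D. Marx, Structure theorem and isomorphism test for graphs with excluded topological subgraphs, arXiv:1111.1109.
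\bibitem{Guenin01} B. Guenin, A characterization of weakly bipartite graphs, \textit{J. Combin. Theory Ser. B} 83 (2001).
\bibitem{Guenin05} B. Guenin, Packing odd circuit covers: a conjecture, manuscript, 2005.
\bibitem{KK} K. Kawarabayashi and Y. Kobayashi, Edge-disjoint odd cycles in 4-edge-connected graphs, \textit{J. Combin. Theory Ser. B} 119 (2016).
\bibitem{Liu} C.-H. Liu, Assouad--Nagata dimension of minor-closed metrics, arXiv:2308.12273.
\bibitem{LLZ} Y. Lu, R. Luo and C.-Q. Zhang, Multiple weak 2-linkage and its applications on integer flows of signed graphs, \textit{European J. Combin.} 69 (2018).
\bibitem{Mat} J. Matou\v sek, \textit{Using the Borsuk--Ulam Theorem}, Springer, 2003.
\bibitem{Nas} R. Naserasr, Homomorphisms and edge-colourings of planar graphs, \textit{J. Combin. Theory Ser. B} 97 (2007).
\bibitem{NRS} R. Naserasr, E. Rollov\'a and \'E. Sopena, Homomorphisms of planar signed graphs to signed projective cubes, \textit{Discrete Math. Theor. Comput. Sci.} 15 (2013).
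\bibitem{NY} R. Naserasr and W. Yu, Packing signatures in signed graphs, \textit{SIAM J. Discrete Math.} 37 (2023).
\bibitem{Payan} C. Payan, On the chromatic number of cube-like graphs, \textit{Discrete Math.} 103 (1992).
\bibitem{Reed} B. Reed, Mangoes and blueberries, \textit{Combinatorica} 19 (1999).
\bibitem{RS} N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, \textit{J. Combin. Theory Ser. B} 63 (1995).
\bibitem{Two} Two extensions of the Four-Color Theorem, arXiv:2612.47316.
\bibitem{Wang} Zhiqian Wang, Finiteness of non-decomposable critically frustrated signed graphs, arXiv:2611.06017.
\bibitem{Wang2} Zhiqian Wang, Resolutions of three conjectures on critically frustrated signed graphs, arXiv:2612.03547.
\bibitem{Youngs} D. A. Youngs, 4-chromatic projective graphs, \textit{J. Graph Theory} 21 (1996).
\end{thebibliography}

\end{document}
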